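\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\fp}{\mathfrak p}

\title{\Large\bfseries Kneser's Criterion for Torsors under\\ Finite Commutative Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a torsor under a finite commutative group scheme $M$ over
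a field. If $M$ is diagonalisable of order prime to the characteristic,
Kneser's theorem, in the form given by Brenner, Kaid and Storch, shows that
the quotients $X/pM$ and $X/4M$ decide whether $X$ is the spectrum of a field.
We remove both hypotheses on $M$. It is enough to test one quotient $X/p^kM$
for each prime $p$, where $k=k(p,r)$ depends only on the largest rank $r$ of a
cyclic Galois submodule of the $p$-part of $M$. Kneser's theorem belongs to
$r\le1$. We show that the best exponent is $1$ exactly for $r\le p-2$,
determine it for $r=p-1$ and for all $r\le 2$, and prove $p^k\le(2pr)^3$ for
all $r\ge1$. We also show that no exponent independent of $r$ exists. As an
application we obtain a Capelli theorem for semiabelian varieties. For
elliptic curves the exceptional number $4$ has to be replaced by $8$ and $9$.
\end{abstract}

\section{Introduction}

We begin with some conventions. The letter $K$ stands for an arbitrary field,
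$\bar K$ is an algebraic closure, and $\Gamma:=\Aut(\bar K|K)$. The letter $p$
is reserved for primes, $\ZZ_p$ is the ring of $p$-adic integers, $\zeta_m$ is
a root of unity of order $m$, and $\varphi$ is Euler's function. The
\emph{rank} of a finite abelian $p$-group is its minimal number of generators.
An \emph{affine map} of an abelian group $N$ is a bijection
$g:x\mapsto A_gx+g(0)$ with \emph{linear part} $A_g\in\Aut N$. If a group $G$
acts by affine maps, a \emph{submodule} of $N$ is a subgroup $N'$ stable under
all $A_g$; then $G$ also acts on $N/N'$.

By $M$ we always mean a finite commutative group scheme over $K$. Its order is
$|M|$, and $nM$ is the image of multiplication by $n$. For the basic facts on
such group schemes and their torsors we refer to \cite{DG}.

\begin{defi}
An \emph{$M$-Galois algebra} is a commutative $K$-algebra $B$ together with
the structure of an $M$-torsor on $X=\Spec B$. For $n\ge1$ we write
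$B[n]\subseteq B$ for the algebra of the $(M/nM)$-torsor $X/nM$. The
\emph{$p$-width} $w_p(M)$ is the largest rank of a $\Gamma$-submodule of
$M(\bar K)$ generated by one element of $p$-power order.
\end{defi}

The algebra $B$ is locally free of rank $|nM|$ over $B[n]$. The $p$-width is
at most the rank of the $p$-primary component of $M(\bar K)$, and it can be
much smaller.

\begin{exam}\label{graded}
Let $K^\times\subseteq U$ be an extension of abelian groups and
$D:=U/K^\times$. Brenner, Kaid and Storch \cite{BKS} study the unitarily
graded algebra $K\langle U\rangle=\bigoplus_{d\in D}Kx_d$, where the
$x_d\in U$ represent the classes $d$ and are multiplied as in $U$. For finite
$D$ these are exactly the $M$-Galois algebras for the diagonalisable group
scheme $M=\Spec K[D]$, and $B[n]=\bigoplus_{nd=0}Kx_d$. Each element of
$\Gamma$ acts on $M(\bar K)=\Hom(D,\bar K^\times)$ as a power map. Hence
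$w_p(M)\le1$ whatever the rank of $D$, and $w_p(M)=0$ for $p=\Char K$.
\end{exam}

\begin{exam}\label{division}
Let $E$ be a semiabelian variety over $K$ and $P\in E(K)$. The fibre
$[n]^{-1}(P)$ of multiplication by $n$ is a torsor under $M=E[n]$, and
$w_p(M)\le2\dim E$. Its quotient by $qM$ is $[\gcd(n,q)]^{-1}(P)$. For
$E=\mathbb G_m$ we get the algebras $K[T]/(T^n-a)$.
\end{exam}

The main theorem of \cite[Theorem 2.9]{BKS}, which contains those of Capelli
and of Kneser \cite{Kneser}, concerns Example \ref{graded} when $D$ has no
element of order $\Char K$. It says that $K\langle U\rangle$ is a field if and
only if $K^\times\subseteq U$ is essential and, in case $U\setminus K^\times$
contains an element of order $4$, no $x\in U$ has $x^4=-4$. Thus $B$ is a
field as soon as $B[4]$ and all $B[p]$ are fields. To formulate a statement of
this kind for every $M$ we need the following numbers.

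\begin{defi}
For $r\ge0$ let $k(p,r)$ be the least integer $k\ge1$ with this property: if a
group of affine maps of a finite abelian $p$-group $N$ of rank $\le r$ is
transitive on $N/p^kN$, then it is transitive on $N$. We put $k(p,r)=\infty$
if there is no such integer.
\end{defi}

In Theorem \ref{main} we prove, with no hypothesis on $K$ or $M$, that $B$ is
a field if and only if all $B[p^{k(p,w_p(M))}]$ are fields. Together with
Theorem \ref{lower} it gives
$$k(p,r)=1\iff r\le p-2,\qquad k(p,p-1)=2,\qquad k(2,2)=3,$$
$$\sqrt{\frac{\log_pr}{p-1}}\;<\;k(p,r)\;\le\;3\log_p(2pr)\qquad(r\ge1).$$
So the exceptional number $4$ is the case $p=2$ of $k(p,p-1)=2$, and there is
no bound valid for all group schemes at once.

\begin{rem}
For radicals, Kneser's theorem has been refined to formulas for the degree by
Rybowicz \cite{Ryb}, by Chan, Pajaziti, Perissinotto and Perucca \cite{CPPP}
and by Perucca \cite{Per}; for gradings on fields see also \cite{BEK}. In our
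terms all of this concerns diagonalisable $M$. The work closest to ours is
that of Basarab \cite{Bas}. He treats Kneser's problem as the question whether
a $1$-cocycle is surjective, reduces it to certain finite ``minimal non-Kneser
triples'', and asks for their classification (Problem 5.24 there). We do not
classify these. Our results bound the depth at which surjectivity can first
fail when the coefficients are abelian. For division points, Jones and Rouse
\cite{JR} give criteria at a finite level for the Galois group to be as large
as possible. Here we ask only for transitivity and assume nothing about the
Galois action on the torsion points.
\end{rem}

\section{Galois algebras which are fields}

In this section we answer the question when an $M$-Galois algebra $B$ is a
field. This requires that $B$ is reduced and that $\Gamma$ is transitive on
$X(\bar K)$. The first condition is automatic in characteristic $0$. In
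positive characteristic it is settled by the following lemma.

\begin{lem}\label{reduced}
Let $\Char K=\ell>0$. If $B[\ell]$ is a field, then $B$ is reduced.
\end{lem}

\begin{proof}
Put $C:=B[\ell]$ and $m:=[B:C]=|\ell M|$. The subalgebra $KB^\ell$ is the
image of the relative Frobenius homomorphism of $B$, so its dimension is not
changed by extending $K$. Over $\bar K$ the torsor is trivial. Hence
$\dim_KKB^\ell$ is the order of the image $I$ of $\Fr:M\to M^{(\ell)}$.

Multiplication by $\ell$ on $M^{(\ell)}$ is the Verschiebung followed by
$\Fr$, so $\ell M^{(\ell)}\subseteq I$. The image of the Frobenius of
$M/\ell M$ is therefore $I/\ell M^{(\ell)}$. Applying the first paragraph to
$C$ as well, we obtain
$$\dim_KKB^\ell=m\cdot\dim_KKC^\ell .$$
Let $b_1,\dots,b_m$ be a $C$-basis of $B$. The elements $b_j^\ell$ span
$KB^\ell$ over the field $KC^\ell$, so they form a basis. If
$b=\sum c_jb_j$ with $c_j\in C$ satisfies $b^\ell=0$, then
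$\sum c_j^\ell b_j^\ell=0$, and all $c_j$ vanish.
\end{proof}

We turn to transitivity. Recall that a finite group is transitive on a set of
$p$-power cardinality if and only if its Sylow $p$-subgroups are
\cite[\S3]{Wie}. The next lemma allows us to use the width in place of the
rank.

\begin{lem}\label{width}
Let $G$ be a group of affine maps of a finite abelian $p$-group $N$ whose
cyclic submodules have rank $\le r$. Suppose that $k:=k(p,r)$ is finite and
that $G$ is transitive on $N/p^kN$. Then $G$ is transitive on $N$.
\end{lem}

\begin{proof}
We may assume that $G$ is a $p$-group. Then $p^kN$ has a composition series of
submodules with factors of order $p$. Suppose that $G$ is not transitive.
After dividing by a member of this series, we have a submodule
$N'\subseteq p^kN$ of order $p$ such that $G$ is transitive on $N/N'$ but not
on $N$. Let $p^ky$ generate $N'$, and let $N_1$ be the submodule generated by
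$y$. The stabiliser of the set $N_1$ is transitive on $N_1/N'$, hence on
$N_1/p^kN_1$, hence on $N_1$ by the definition of $k$. So the $G$-orbit of $0$
contains $N'$. Since $G$ is transitive on $N/N'$, this orbit is $N$, a
contradiction.
\end{proof}

To estimate $k(p,r)$ we pass to lattices. Let $\Lambda$ be a free
$\ZZ_p$-module of rank $r\ge1$ with a chain of submodules
$$\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots,\qquad
[\Lambda_i:\Lambda_{i+1}]=p,\qquad\Lambda_{i+r}=p\Lambda_i .$$
For $y\in\Lambda$ put $v(y):=\sup\{i:y\in\Lambda_i\}$. For $j\ge0$ let $J_j$
be the set of endomorphisms which map $\Lambda_i$ into $\Lambda_{i+j}$ for all
$i$. Then $J_iJ_j\subseteq J_{i+j}$ and $pJ_j=J_{j+r}$. Let $G$ be a group of
affine maps of $\Lambda$ with $A_g-1\in J_1$ for all $g\in G$. We say that $G$
has \emph{break} $n$ if it is transitive on $\Lambda/\Lambda_n$ but not on
$\Lambda/\Lambda_{n+1}$.

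\emph{If $k(p,r)>k\ge1$, then there is such a group with break $n\ge kr$.}
Indeed, take a $p$-group of affine maps of some $N$ of rank $\le r$ which is
transitive on $N/p^kN$ but not on $N$. Adding factors $\ZZ/p\ZZ$ together with
their translations, we may assume $N=\Lambda/R$ with $R\subseteq p\Lambda$.
Every affine map of $N$ lifts to an affine map of $\Lambda$, by Nakayama's
lemma. Let $G$ consist of all lifts of the elements of the given group. Its
orbits are the preimages of the orbits in $N$. Its linear parts act on
$\Lambda/p\Lambda$ through a $p$-group, and a stable full flag there yields
the chain.

From now on, until Theorem \ref{main}, $G$ has break $n$. Then for every
$x\in\Lambda$
\begin{equation}\label{break}
\mbox{the values $v(gx-x)$, $g\in G$, include $0,\dots,n-1$ but not $n$.}
\end{equation}
For if $v(gx-x)=n$, then $g$ permutes the $p$ elements of
$(x+\Lambda_n)/\Lambda_{n+1}$ cyclically, and $G$ would be transitive on
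$\Lambda/\Lambda_{n+1}$.

Put $\Phi(T):=1+T+\dots+T^{p-1}$. We shall use the identities
\begin{equation}\label{power}
g^px-x=\Phi(A_g)(gx-x),\qquad A^p-1=\Phi(A)(A-1),
\end{equation}
and the following consequence of the binomial theorem:
\begin{equation}\label{phi}
\Phi(A)\equiv p+(A-1)^{p-1}\mod J_{r+j}\qquad\mbox{if }A-1\in J_j,\ j\ge1 .
\end{equation}
Note that $v(Zy)=v(y)+r$ for all $Z\in p+J_{r+1}$ and $y\in\Lambda$.

The proof of the first part of the next lemma is the computation by which
Featherstonhaugh, Caranti and Childs \cite{FCC} and Bachiller \cite{Bac}
compare orders of elements in regular groups of affine maps of small rank.

\begin{lem}\label{small}
If $r\le p-2$, then $n<r$. If $r=p-1$, then $n\le r$.
\end{lem}

\begin{proof}
Let $n\ge r$, and suppose $v(gx-x)=n-r$. If $(A_g-1)^{p-1}\in J_{r+1}$, then
$v(g^px-x)=n$ by (\ref{power}) and (\ref{phi}), which (\ref{break}) forbids.
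For $r\le p-2$ this condition always holds, and the first assertion follows.

Now let $r=p-1$ and $n>r$. The maps
$\Lambda_i/\Lambda_{i+1}\to\Lambda_{i+1}/\Lambda_{i+2}$ induced by $A_g-1$ are
periodic in $i$ with period $r$. We have just seen that none of them can
vanish if $v(gx-x)=n-r$ for some $x$. Choose such $g$ and $x$, and choose
$h\in G$ with $v(hx-x)=n-r-1$. In
$$ghx-hgx=(A_g-1)(hx-x)-(A_h-1)(gx-x)$$
the first term has value $n-r$ and the second has larger value. So the
commutator $c=ghg^{-1}h^{-1}$ satisfies $v(cz-z)=n-r$ for $z=hgx$. But
$A_c-1\in J_2$, so all the maps induced by $A_c-1$ vanish. This is a
contradiction.
\end{proof}

\begin{lem}\label{two}
If $p=r=2$, then $n\le5$.
\end{lem}

\begin{proof}
Suppose $n\ge6$. Replacing $\Lambda$ by $\Lambda_{n-6}$ and $G$ by its
stabiliser, we may assume $n=6$. The automorphism group of
$\Lambda/\Lambda_3\cong\ZZ/4\ZZ\times\ZZ/2\ZZ$ is dihedral of order $8$, and
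$-1$ is its nontrivial commutator. Let $Q$ be the kernel of the homomorphism
$G\to\Aut(\Lambda/\Lambda_3)$ given by the linear parts. For $g\in Q$ we have
$(A_g-1)\Lambda_{2j}\subseteq\Lambda_{2j+3}$. So $v(gx-x)=2j$ implies
$v(g^2x-x)=2j+2$, and by (\ref{break}) the values $0,2,4$ do not occur for
$g\in Q$.

The $Q$-orbit of $x$ in $\Lambda/\Lambda_6$ has $2^t$ elements, where $t$ is
the number of $i<6$ which occur as $v(gx-x)$ with $g\in Q$. Thus $t\le3$. On
the other hand $\Lambda/\Lambda_6$ has $64$ elements, and the group $G/Q$ of
order $\le8$ permutes the $Q$-orbits transitively. It follows that $|G/Q|=8$,
that $G/Q$ permutes these orbits simply transitively, and that the values
$1,3,5$ occur for $Q$ at every $x$.

Let $c\in G$ be a commutator whose linear part induces $-1$ on
$\Lambda/\Lambda_3$. Both $c$ and $Q$ act trivially on $\Lambda/\Lambda_1$,
and $c$ fixes no $Q$-orbit in $\Lambda/\Lambda_6$. Hence $1\le v(gx-x)\le5$
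for all $g\in Qc$ and $x\in\Lambda$. Choose $g\in Qc$ and $x$ such that
$i:=v(gx-x)$ is maximal. The sum of two elements of value $i$ has value $>i$.
If $i$ is odd, there is $h\in Q$ with $v(hgx-gx)=i$, and then $v(hgx-x)>i$. If
$i$ is even, take $y$ with $v(y)=i-2$. Then
$(A_g-1)y\equiv-2y\bmod\Lambda_{i+1}$, and so $v(g(x+y)-(x+y))>i$. Both cases
contradict the maximality of $i$.
\end{proof}

For large $r$ the $p$-th power of an element no longer gives enough
information, and we use characters. Let $0\le\rho\le n$ and let $Y$ be a coset
of $\Lambda_\rho$. We denote by $T(Y)$ the set of all $t\in\Lambda_\rho$ for
which there is $g\in G$ with
$$gz\equiv z+t\mod\Lambda_{n+1}\qquad\mbox{for all }z\in Y.$$
This is a subgroup containing $\Lambda_{n+1}$, hence a $\ZZ_p$-submodule. The
use of Galois conjugation in the following proof is borrowed from Schur's
multiplier theorem, cf.\ \cite[\S23]{Wie}.

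\begin{lem}\label{multiplier}
There are a character $\lambda:\Lambda_\rho/\Lambda_{n+1}\to\CC^\times$ and an
element $g\in G$ with $gY=Y$ such that $\lambda$ is nontrivial on $\Lambda_n$,
is trivial on $T(Y)$, and satisfies $\lambda\circ A_g=\lambda^{1+p}$.
\end{lem}

\begin{proof}
After a change of origin, $Y=\Lambda_\rho$. Let $H$ be the stabiliser of $Y$,
and put $N:=\Lambda_\rho/\Lambda_{n+1}$ and $N':=\Lambda_n/\Lambda_{n+1}$. The
action of $H$ on $N$ commutes with the translations by $N'$. It is transitive
on $N/N'$, and by (\ref{break}) the orbit $S$ of $0$ meets every coset of $N'$
exactly once. Fix a nontrivial character $\epsilon$ of $N'$. The $H$-invariant
functions $f:N\to\CC$ with $f(z+t)=\epsilon(t)f(z)$ for all $t\in N'$ form a
space of dimension one. It is spanned by the function $f$ with
$f(s+t)=\epsilon(t)$ for $s\in S$, $t\in N'$.

Write $f=\sum c_\lambda\lambda$, where $\lambda$ runs through the characters
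of $N$ extending $\epsilon$. For $g\in H$ we have
$\lambda\circ g=\lambda(g0)\cdot(\lambda\circ A_g)$. So the part of the sum
which belongs to one $H$-orbit of characters is again $H$-invariant. As the
space above has dimension one, the $\lambda$ with $c_\lambda\ne0$ form a
single orbit. Fix one of them.

The automorphism $\sigma:\zeta\mapsto\zeta^{1+p}$ of the field of all
$p$-power roots of unity fixes the values of $f$, which are $p$-th roots of
unity. Therefore $c_{\lambda^{1+p}}=\sigma(c_\lambda)\ne0$, and
$\lambda^{1+p}=\lambda\circ A_g$ for some $g\in H$. Finally, $f$ is invariant
under translation by any $t\in T(Y)$, which forces $\lambda(t)=1$.
\end{proof}

We now apply this lemma to $r+1$ cosets which lie on a line, and obtain $r+1$
linearly independent vectors in $\Lambda$ if $n$ is large.

\begin{lem}\label{general}
Let $r\ge p-1$, and let $e\ge1$ be minimal with $p^e(p-1)>r$. Then
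$n<3(e+1)r$.
\end{lem}

\begin{proof}
Let $A\in1+J_1$. By (\ref{power}), (\ref{phi}) and induction,
$A^{p^j}-1\in J_{p^j}$ for $j\le e$. In the same way we get
\begin{equation}\label{high}
A^{p^j}-1\in J_{p^e+(j-e)r},\qquad\Phi(A^{p^j})\in p+J_{r+1}
\qquad\mbox{for }j\ge e .
\end{equation}
Moreover $\Phi(A)\in J_1$. Put $a:=1$ for odd $p$ and $a:=2$ for $p=2$, and put
$b:=e+1-a$. Then $p^{e+a}$ is the exact power of $p$ dividing
$(1+p)^{p^e}-1$, and $r<p^{b+1}$.

Suppose $n\ge3(e+1)r$. Choose $y_0\in\Lambda$ with $v(y_0)=n-3(e+1)r$ and set
$$\rho:=n-(e+a)r,\qquad m:=2e+2,\qquad y:=p^by_0 .$$
Then $v(y)=\rho-(e+2)r$. For $s=0,\dots,r$ let $Y_s:=sy_0+\Lambda_\rho$.
Choose $\lambda_s$ and $g_s$ for $Y_s$ as in Lemma \ref{multiplier}, write
$A_s$ for the linear part of $g_s$, and put
$$\eta_s:=(A_s^{p^m}-1)\,y .$$

\emph{We claim that $\eta_s\in\Lambda_{\rho+p^e}$ and $\eta_s\notin T(Y_s)$.}
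Indeed, $\eta_s=(A_s^{p^e}-1)y'$ with
$y':=\prod_{j=e}^{m-1}\Phi(A_s^{p^j})\,y$, and $v(y')=\rho$ by (\ref{high}).
This gives the first assertion. Furthermore
$$\lambda_s(\eta_s)=\lambda_s\bigl(((1+p)^{p^e}-1)\,y'\bigr)\ne1,$$
because the argument on the right has value $\rho+(e+a)r=n$. Since $\lambda_s$
is trivial on $T(Y_s)$, the second assertion follows.

\emph{We claim that $\eta_s\in T(Y_{s'})$ for $s'\ne s$.} As $r<p^{b+1}$, we
can write $s'-s=up^{b-i}$ with $0\le i\le b$ and $p\nmid u$. Let
$h:=g_s^{p^{m+i}}$. An element of $Y_{s'}$ has the form $z=z_0+(s'-s)y_0$ with
$z_0\in Y_s$, and
$$hz-z=(hz_0-z_0)+(s'-s)(A_h-1)y_0 .$$
By (\ref{power}) the first summand equals
$\prod_{j=0}^{m+i-1}\Phi(A_s^{p^j})\,(g_sz_0-z_0)$. Here
$g_sz_0-z_0\in\Lambda_\rho$, the factor with $j=0$ lies in $J_1$, and the $e+2$
factors with $e\le j<m$ lie in $J_r$. So this summand belongs to
$\Lambda_{\rho+(e+2)r+1}\subseteq\Lambda_{n+1}$. The second summand equals
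$$u\prod_{j=m}^{m+i-1}\bigl(p^{-1}\Phi(A_s^{p^j})\bigr)\,\eta_s .$$
Since $\Phi(T)-p$ is divisible by $T-1$ in $\ZZ[T]$, each factor of this
product lies in $1+J_{p^e+(e+1)r}$ by (\ref{high}). So the second summand
differs from $u\eta_s$ by an element of value at least
$$\rho+(e+1)r+2p^e=n-(a-1)r+2p^e>n;$$
for $p=2$ the last inequality holds because $r<2^e$. Thus $h$ acts on $Y_{s'}$
modulo $\Lambda_{n+1}$ as the translation by $u\eta_s$, and the claim follows.

The $r+1$ vectors $\eta_0,\dots,\eta_r$ satisfy a nontrivial linear relation
over $\ZZ_p$. Dividing by a coefficient of least $p$-adic valuation, we express
some $\eta_{s'}$ as a $\ZZ_p$-linear combination of the others. The second
claim gives $\eta_{s'}\in T(Y_{s'})$, which contradicts the first.
\end{proof}

The lemmas combine to give our main result.

\begin{theo}\label{main}
Let $K$ be any field, $M$ any finite commutative group scheme over $K$, and
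$B$ an $M$-Galois algebra. Then $B$ is a field if and only if
$B[p^{k(p,w_p(M))}]$ is a field for every prime $p$. The numbers $k(p,r)$ are
finite and satisfy:
\begin{enumerate}
\item $k(p,r)=1$ for $r\le p-2$.
\item $k(p,p-1)\le2$ and $k(2,2)\le3$.
\item $p^{k(p,r)}\le q^3$, where $q\ge p$ is the least power of $p$ with
$\varphi(q)>r$. In particular $p^{k(p,r)}\le(2pr)^3$ for $r\ge1$.
\end{enumerate}
\end{theo}

\begin{proof}
The case $r=0$ is trivial. For $r\ge1$ we have seen that $k(p,r)>k$ yields a
group with break $n\ge kr$. So (1) and (2) follow from Lemmas \ref{small} and
\ref{two}. For $r\ge p-1$, Lemma \ref{general} gives (3) with $q=p^{e+1}$,
and $q/p\le2\varphi(q/p)\le2r$. For $r\le p-2$, (3) follows from (1).

If $B$ is a field, so is every subalgebra of $B$. Conversely, suppose that the
stated subalgebras are fields. If $\Char K=\ell>0$, then $B[\ell]$ is
contained in one of them, and $B$ is reduced by Lemma \ref{reduced}. In
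characteristic $0$ it is reduced anyway. The points of $X=\Spec B$ correspond
to the $\Gamma$-orbits on $X(\bar K)$. The choice of a base point identifies
$X(\bar K)$ with $N:=M(\bar K)$, on which $\Gamma$ then acts by affine maps
whose linear parts are the given Galois action. It also identifies
$(X/p^kM)(\bar K)$ with $N/p^kN$. By the hypothesis and Lemma \ref{width},
$\Gamma$ is transitive on the largest quotient $N_p$ of $N$ of $p$-power
order, for every $p$. The length of an orbit in $N$ is therefore divisible by
every $|N_p|$, hence by $|N|$. So $B$ is a reduced finite $K$-algebra with a
single prime ideal, that is, a field.
\end{proof}

\section{Applications and Examples}

We first rewrite the criterion as a list of obstructions. Let
$\lambda:M(\bar K)\to\CC^\times$ be a character and $\Gamma_\lambda$ its
stabiliser in $\Gamma$. The map $\sigma\mapsto\lambda(\sigma x-x)$ is a
character of $\Gamma_\lambda$ which does not depend on $x\in X(\bar K)$. We
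call $\lambda$ \emph{split} if this character is trivial. The counting of
orbits in the next proof is standard; for twisted group algebras compare
\cite{Rey}.

\begin{cor}\label{characters}
An $M$-Galois algebra $B$ is a field if and only if the following holds:
\begin{enumerate}
\item For every $p$, no nontrivial character of $M(\bar K)$ of order dividing
$p^{k(p,w_p(M))}$ is split.
\item If $\Char K=\ell>0$, then $B[\ell]$ is reduced.
\end{enumerate}
\end{cor}

\begin{proof}
Identify $X(\bar K)$ with $N=M(\bar K)$ as above. The space of complex
functions on $N/p^kN$ is the direct sum of the lines $\CC\lambda$ with
$\lambda^{p^k}=1$. The group $\Gamma$ permutes these lines, and
$\Gamma_\lambda$ acts trivially on $\CC\lambda$ exactly if $\lambda$ is split.
So the number of $\Gamma$-orbits on $N/p^kN$ equals the number of
$\Gamma$-orbits of split characters of order dividing $p^k$. Hence (1) says
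that the subalgebras in Theorem \ref{main} are local. If (2) holds as well,
then $B$ is reduced by Lemma \ref{reduced}, and these subalgebras are fields.
The necessity of (1) and (2) is now clear too.
\end{proof}

For diagonalisable $M$ we recover the field criterion of
\cite[Theorem 2.9]{BKS}, without its separability hypothesis. The additional
condition (3) below is the classical one of $\ell$-independence. Recall that
$K^\times\subseteq U$ is \emph{essential} if $U/K^\times$ is a torsion group
and all elements of prime order of $U$ lie in $K^\times$.

\begin{cor}\label{kneser}
For an arbitrary extension $K^\times\subseteq U$ of abelian groups,
$K\langle U\rangle$ is a field if and only if the following holds:
\begin{enumerate}
\item The extension is essential.
\item There is no $x\in U$ with $x^4=-4$ and $x^2\notin K^\times$.
\item If $\Char K=\ell>0$ and $x_1,\dots,x_s\in U$ represent linearly
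independent elements of order $\ell$ of $U/K^\times$, then
$[K^\ell(x_1^\ell,\dots,x_s^\ell):K^\ell]=\ell^s$.
\end{enumerate}
\end{cor}

\begin{proof}
If $B=K\langle U\rangle$ is a field, then $D=U/K^\times$ is a torsion group by
\cite[Proposition 2.3]{BKS}. Passing to a direct limit, we may therefore assume
that $D$ is finite, and use Example \ref{graded}. If the $x_j$ represent a
basis of the elements of $D$ killed by $\ell$, then
$B[\ell]=\bigotimes_jK[T]/(T^\ell-x_j^\ell)$. This local algebra is reduced
exactly if (3) holds, and (3) implies that $U$ has no element of order $\ell$.

The characters of $M(\bar K)$ correspond to the $d\in D$ whose order $m$ is not
divisible by $\Char K$. The stabiliser of the character belonging to $d$ is
$\Aut(\bar K|K(\zeta_m))$, and the character is split if and only if $x_d^m$ is
an $m$-th power in $K(\zeta_m)$. Since $w_p(M)\le1$, only primes $m$ and $m=4$
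have to be considered. For prime $m$, taking norms shows that the condition
means $x_d^m\in K^{\times m}$, that is, the class $d$ contains an element of
order $m$. For $m=4$, expanding $(\alpha+\beta\zeta_4)^4$ shows
$$K^\times\cap K(\zeta_4)^{\times4}=K^{\times4}\cup(-4)K^{\times4}.$$
If $x_d^4\in K^{\times4}$, then the class $2d$ contains an element of order
$2$, which (1) excludes. The remaining possibility is that $d$ contains an $x$
with $x^4=-4$. Now apply Corollary \ref{characters}.
\end{proof}

Under (1), condition (2) agrees with the condition of \cite{BKS}. If $x$
violates (2), then $x^2/2$ has order $4$ and is not in $K^\times$. Conversely,
if $U\setminus K^\times$ contains an element of order $4$, then by (1)
$K^\times$ contains none, and $x^4=-4$ implies $x^2\notin K^\times$.

Example \ref{division} leads to the following analogue of Capelli's theorem. It
holds in every characteristic, also for $n$ divisible by $\Char K$.

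\begin{cor}\label{capelli}
Let $E$ be a semiabelian variety of dimension $g$ over $K$, let $P\in E(K)$,
and let $n\ge1$. The scheme $[n]^{-1}(P)$ is integral if and only if
$[\gcd(n,p^{k(p,2g)})]^{-1}(P)$ is integral for all primes $p\mid n$. For
$p\ge2g+2$ the scheme to be tested is $[p]^{-1}(P)$.

If $E$ is an elliptic curve, then $[n]^{-1}(P)$ is integral if and only if
$[q]^{-1}(P)$ is integral for every divisor $q$ of $n$ which is a prime or one
of $4$, $8$, $9$.
\end{cor}

\begin{proof}
The number $k(p,r)$ is nondecreasing in $r$, so Theorem \ref{main} applies with
$2g$ in place of $w_p(E[n])$. For $g=1$ we have $k(2,2)\le3$, $k(3,2)\le2$ and
$k(p,2)=1$ for $p\ge5$.
\end{proof}

Neither $8$ nor $9$ can be omitted here, see Example \ref{elliptic}.

\section{Lower bounds}

In view of Corollaries \ref{kneser} and \ref{capelli} one might hope that a
fixed exponent, say $k=3$, serves for all $M$. We show that this is false for
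every $p$. Unit groups of local rings are a familiar source of transitive
affine actions, cf.\ \cite{FCC,Bas}. We use them in an iterated wreath product,
each step of which gains one power of $p$.

Let $\mathcal O:=\ZZ_p[\zeta_p]$, $\pi:=1-\zeta_p$, $\fp:=\pi\mathcal O$ and
$H:=1+\fp$. Then $\fp^{p-1}=p\mathcal O$ and
$H=\langle\zeta_p\rangle\times(1+\fp^2)$. The logarithm maps $1+\fp^j$
isomorphically onto $\fp^j$ for $j\ge2$, and it maps $H$ onto $\fp^2$. The ideal
$\fp^p$ lies in $\fp^2$ but not in $p\fp^2=\fp^{p+1}$. So there is a linear form
$\tau:\fp^2\to\ZZ_p$ with $\tau(\fp^p)=\ZZ_p$. As $p\fp=\fp^p$, the
homomorphism $\psi:=\tau\circ\log:H\to\ZZ_p$ satisfies
\begin{equation}\label{expand}
\psi(1+p^{j+1}\fp)=p^j\ZZ_p\qquad\mbox{for all }j\ge0 .
\end{equation}

\begin{prop}\label{wreath}
For $k\ge1$ let $r_k:=(p-1)\prod_{j=2}^kp^{(p-1)j-1}$. There is a group $G_k$
of affine maps of $N_k\cong(\ZZ/p^{k+1}\ZZ)^{r_k}$ which is transitive on
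$N_k/p^kN_k$ but not on $N_k$.
\end{prop}

\begin{proof}
We construct $N_k$ and $G_k$ inductively, together with a generating set
$\Omega_k$ of $N_k$ which is stable under the linear parts of $G_k$. We start
at $k=0$ with $N_0=\ZZ/p\ZZ$, the trivial group $G_0$ and $\Omega_0=\{1\}$.

Given these data for $k$, put
$$N_{k+1}:=(\fp/p^{k+2}\fp)^{\Omega_k},\qquad
W:=\bigl(H/(1+p^{k+2}\fp)\bigr)^{\Omega_k},$$
and identify these two sets by $x\mapsto1+x$. By (\ref{expand}), and because
$p^{k+1}N_k=0$, the formula
$$\Theta(z):=\sum_{\omega\in\Omega_k}\psi(z_\omega)\,\omega$$
defines a surjective homomorphism $\Theta:W\to N_k$. The group $L$ of linear
parts of $G_k$ acts on $W$ by permuting the coordinates, and $\Theta$ is
$L$-equivariant. Regard $G_k$ as a subgroup of $N_k\rtimes L$, and let
$G_{k+1}$ be its preimage in $W\rtimes L$. The group $W\rtimes L$ acts on $W$
by permuting the coordinates and multiplying them by units. These are affine
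maps of $N_{k+1}$.

The $G_{k+1}$-orbit of $1\in W$ is $\Theta^{-1}(S)$, where $S$ is the
$G_k$-orbit of $0$. It is a proper subset of $W$, as $S\ne N_k$. The cosets of
$p^{k+1}N_{k+1}$ are the cosets of the subgroup $W'\subseteq W$ of elements
whose coordinates lie in $1+p^{k+1}\fp$. By (\ref{expand}) we have
$\Theta(W')=p^kN_k$. Since $S+p^kN_k=N_k$, the orbit meets every coset of $W'$.
So $G_{k+1}$ is transitive on $N_{k+1}/p^{k+1}N_{k+1}$.

Let $\Omega_{k+1}$ consist of the vectors with one coordinate in $\pi H$ and
all other coordinates $0$. This set is stable under the linear parts of
$G_{k+1}$. It generates $N_{k+1}$, because the elements $\pi\zeta_p^i$ generate
the $\ZZ_p$-module $\fp$. Finally $N_{k+1}$ is free of rank $(p-1)|\Omega_k|$
over $\ZZ/p^{k+2}\ZZ$, and
$|\Omega_{k+1}|=|\Omega_k|\,p^{(p-1)(k+2)-1}$. This gives the formula for
$r_k$.
\end{proof}

\begin{theo}\label{lower}
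One has $k(p,r)\ge2$ for $r\ge p-1$, as well as $k(p,p-1)=2$, $k(2,2)=3$ and
$$k(p,r)>\sqrt{\frac{\log_pr}{p-1}}\qquad\mbox{for all }r\ge1 .$$
The exponents in Theorem \ref{main} are best possible: for $r\ge1$ there are a
number field $K$, a group scheme $M$ of $p$-power order with $w_p(M)\le r$, and
an $M$-Galois algebra $B$ such that $B[p^{k(p,r)-1}]$ is a field and $B$ is
not.
\end{theo}

\begin{proof}
Proposition \ref{wreath} shows $k(p,r)>k$ for $r\ge r_k$. We have $r_1=p-1$,
and $r_2=2$ for $p=2$. With Theorem \ref{main} this proves the first three
assertions. Moreover
$$r_k\le p^{(p-1)(1+2+\dots+k)}\le p^{(p-1)k^2}.$$
Taking for $k$ the integer part of the square root, we obtain the displayed
inequality; it is trivial if this integer part is $0$.

By the definition of $k(p,r)$ there is a group $G$ of affine maps of a finite
abelian $p$-group $N$ of rank $\le r$ which is transitive modulo
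$p^{k(p,r)-1}N$ but not transitive on $N$. Every finite group is the Galois
group of an extension of number fields. If $G$ is realised over $K$, then $N$
with the linear action defines a group scheme $M$, and $N$ with the affine
action defines the required torsor.
\end{proof}

\begin{exam}\label{elliptic}
For $p=2$ the group $G_1$ is $\{\pm1\}$, acting by multiplication on the odd
residues modulo $8$. It is transitive modulo $4$ but not modulo $8$. This is
the action behind the exceptional polynomial $T^4+4$.

The group $G_2$ can be described as follows. On the pairs $(z_1,z_2)$ of odd
residues modulo $16$, an affine space over $(\ZZ/8\ZZ)^2$, take the group
generated by the odd scalars, the sign changes of the coordinates, and
$(z_1,z_2)\mapsto(5z_2,z_1)$. The orbit of $(1,1)$ is given by
$z_1/z_2\in\{\pm1,\pm5\}$. It contains half of all pairs, and it contains every
pair modulo $8$.

For $p=2$, $k=2$ and for $p=3$, $k=1$ we have $N_k\cong(\ZZ/n\ZZ)^2$, with
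$n=8$ and $n=9$ respectively. Take an elliptic curve $E$ over $\QQ$ for which
the Galois group of $E[n]$ is $\operatorname{GL}_2(\ZZ/n\ZZ)$; such curves
exist by \cite[Chapter 6, \S3]{Lang} and Hilbert's irreducibility theorem. Let
$P$ be the generic point of $E$, over the field $\QQ(E)$. The fibre
$[n]^{-1}(P)$ stays irreducible over $\bar\QQ(E)$, so its Galois group is the
full affine group of $(\ZZ/n\ZZ)^2$. By Hilbert's theorem again, the same holds
for some point of $E$ over a number field. Passing to the fixed field of $G_k$,
we obtain \emph{points $P$ on elliptic curves over number fields for which
$[4]^{-1}(P)$ is irreducible and $[8]^{-1}(P)$ is not, and points for which
$[3]^{-1}(P)$ is irreducible and $[9]^{-1}(P)$ is not.}
\end{exam}

\begin{rem}
Theorems \ref{main} and \ref{lower} determine $k(p,r)$ for $r\le p-1$ and for
$r\le2$. For fixed $p$ and $r\to\infty$ they only place it between constant
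multiples of $\sqrt{\log r}$ and of $\log r$. We have not been able to
determine the exact order of growth.
\end{rem}

\end{document}
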